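\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Wred}{W^{\mathrm{red}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Vac}{Vac}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title{Non-isolated vacua of the D2--D2--D2--D6 system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowdhury, Garavuso, Mondal and Sen described the microstates of $1/8$-BPS black holes on a six-torus by a quiver with potential on four vertices. For this system, their strong zero angular momentum conjecture says that the classical vacua are isolated when the couplings are generic. We disprove this statement. For infinitely many charges, the smallest being $(1,1,2,2)$, we construct families of vacua of dimension $1$, $3$ or $7$ at generic couplings. These families survive all odd higher order corrections to the potential. For charges $(1,1,M,N)$ with $M,N$ coprime, we show that the vacua with distinct eigenvalues number less than $16^{M+N}$. For $N=M+1$ this is exponentially smaller than the degeneracy predicted by U-duality.
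\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this paper is the critical locus of a matrix potential introduced in \cite{CGMS1,CGMS2} in order to count black hole microstates using D-branes alone.

\subsection{The four-stack system}
Fix positive integers $\bN=(N_1,N_2,N_3,N_4)$, the \emph{charges}, and put $V_k=\CC^{N_k}$. The fields are linear maps
\[
\Phi^k_1,\Phi^k_2,\Phi^k_3\in\End(V_k),\qquad Z_{kl}\colon V_l\to V_k\qquad (1\le k,l\le 4,\ k\neq l),
\]
which we regard as a representation of a quiver with four vertices. Given six complex \emph{couplings} $c_{kl}=c_{lk}$, the potential is
\begin{equation}\label{pot}
\begin{split}
W={}&\sum_{k,l,m\le 3}\varepsilon_{klm}\Tr\Phi^k_m(Z_{kl}Z_{lk}+c_{kl}N_l)\\
&+\sum_{k\le3}\Big(\Tr\Phi^k_k(Z_{k4}Z_{4k}+c_{k4}N_4)-\Tr\Phi^4_k(Z_{4k}Z_{k4}+c_{k4}N_k)\Big)\\
&+\sum_{\substack{k<l,\;k<m\\ l\ne m}}s_{klm}\Tr Z_{kl}Z_{lm}Z_{mk}-\sum_{k\le 4}(-1)^{\delta_{k2}}\Tr\Phi^k_1[\Phi^k_2,\Phi^k_3].
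\end{split}
\end{equation}
Here $\varepsilon_{klm}$ is the alternating symbol, $s_{134}=-1$, and all other $s_{klm}$ equal $1$. Up to an overall factor $\sqrt2$, this is the potential of \cite{CGMS2}, in the form given for arbitrary charges in \cite[Sec.2.1]{CM1}.

For each pair $k<l$, one field $\Phi$ multiplies $Z_{kl}Z_{lk}$ and one multiplies $Z_{lk}Z_{kl}$. Adding the same scalar to both leaves $W$ unchanged. We remove these six trivial flat directions by restricting to the vector space $E$ on which
\[
\Phi^1_1,\ \Phi^1_2,\ \Phi^1_3,\ \Phi^2_1,\ \Phi^2_2,\ \Phi^3_3
\]
are traceless. The group $G=\big(\prod_k\Gl(V_k)\big)/\CC^*$ acts freely on the simple representations in $E$, and the quotient is a smooth variety $X$. We write
\[
\Vac(\bN,c)\subset X
\]
for the critical scheme of $W$, and call its points \emph{vacua}. A simple representation is stable for every stability parameter. By King's theorem \cite{King}, each vacuum therefore solves the D-term equations for every value of the Fayet--Iliopoulos parameters.

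If $\gcd(\bN)=1$ and all couplings are nonzero, then every critical point of $W$ on $E$ is simple. Indeed, at a critical point each $Z_{kl}Z_{lk}+c_{kl}N_l$ is a commutator of two fields $\Phi^k_m$. Taking traces on a subrepresentation with dimensions $(n_k)$ gives $n_kN_l=n_lN_k$ for all $k,l$.

\subsection{Families of vacua}
The strong zero angular momentum conjecture of \cite{CGMS2} asserts that the microstates of a single-centered BPS black hole are rotationally invariant at every sufficiently generic value of the moduli. For the four-stack system, rotations act through the Lefschetz action on the space of vacua, and the conjecture is translated in \cite{CGMS2} into the following statement.

\begin{conjecture}[Chowdhury--Garavuso--Mondal--Sen]\label{conj}
For generic couplings, $\Vac(\bN,c)$ consists of isolated points.
\end{conjecture}

U-duality also predicts how many points there are \cite{SSY,CGMS1}. When $N_1=N_2=1$ the predicted number is $D(N_3N_4)$, where
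\begin{equation}\label{dual}
\sum_{n\ge0}D(n)q^n=2\sum_{r\ge0}q^{r(r+1)}\prod_{k\ge1}(1-q^k)^{-6}=2+12q+56q^2+208q^3+684q^4+\cdots.
\end{equation}
The evidence for both predictions comes from the charges $(1,1,1,N)$.
\begin{enumerate}[(A)]
\item The cases $N\le3$ were computed in \cite{CGMS1,CGMS2}.
\item Chowdhury and Maji treated $N=4$ in \cite{CM1} and $N=5,6$ in \cite{CM2}, by computational algebraic geometry.
\item Shi and Turiaci \cite{ST} recently derived the count for all $N$.
\end{enumerate}
The conjecture fails once two of the stacks are allowed to be nonabelian. We state the smallest case first.

\begin{theorem}\label{small}
Let $\bN=(1,1,2,2)$. For generic couplings, $\Vac(\bN,c)$ has an irreducible component of dimension one. In particular, Conjecture \ref{conj} is false.
\end{theorem}

Equations for this curve are given in \S\ref{abelianSec}. The general result, proved in \S\ref{mainSec}, is as follows.

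\begin{theorem}\label{main}
Let $N_1,N_2\in\{1,2\}$, and let $N_3,N_4$ be even. For all $c$ in a nonempty Zariski open subset of $\CC^6$, the scheme $\Vac(\bN,c)$ has a generically reduced irreducible component of dimension $2N_1N_2-1$.
\end{theorem}

Thus the primitive charges $(1,1,2m,2n)$ and $(1,2,2m,2n)$ carry curves and threefolds of vacua, respectively. The charges $(2,2,2m,2n)$ carry sevenfolds.

The cause is that $W$ is an odd function for every value of the couplings. On the fixed locus of $v\mapsto -v$ in $X$, there can be more unknowns than critical point equations. Most of our work goes into showing that these equations have solutions.

\subsection{Higher order corrections}
The potential \eqref{pot} is the leading part of an expansion in which the fields have weight one and the couplings have weight two. One might hope that later terms remove the families. The inversion of the six-torus preserves every constant metric and $B$-field and reverses the holomorphic volume form, so one expects the corrections to be odd too. No such correction restores the conjecture.

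\begin{theorem}\label{robust}
Let $\bN$ be as in Theorem \ref{main} and let $c$ be generic. Let $W'$ be a germ of a holomorphic function at the origin of $E\times\CC^6$ which is $G$-invariant, is odd in the fields, and has only terms of weight at least five. For all sufficiently small $\lambda\neq0$, and all couplings sufficiently close to $\lambda^2c$, the critical locus of $W+W'$ in $X$ is smooth of dimension $2N_1N_2-1$ at some point.
\end{theorem}

These theorems concern classical vacua, as does Conjecture \ref{conj}. We do not quantize the families. We also make no claim about the weaker conjecture, which is restricted to the regime where the black hole description is valid.

\subsection{Coprime charges}
Call a vacuum \emph{separated} if the $N_3+N_4$ eigenvalues of $\Phi^3_3$ and $\Phi^4_3$ are pairwise distinct. The vacua that we construct are separated. For coprime charges, separated vacua behave quite differently.

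\begin{theorem}\label{coprime}
Let $N_1=N_2=1$, let $N_3,N_4$ be coprime, and put $\nu=N_3+N_4$. Assume that all couplings are nonzero and that $c_{34}/c_{12}\notin\QQ$. Then the number of separated vacua is at most
\[
\frac{2^{\nu-1}(\nu-1)!}{N_3!\,N_4!}\binom{2\nu}{\nu}<16^{\nu}.
\]
\end{theorem}

For $\bN=(1,1,1,1)$ the bound is $12=D(1)$. By \eqref{dual} and the Hardy--Ramanujan asymptotics for partitions, $\log D(n)\ge(2\pi+o(1))\sqrt n$. For $N_4=N_3+1$ large, the predicted number therefore exceeds $23^\nu$. So either \eqref{pot} has too few vacua, or all but an exponentially small fraction of them fail to be separated. We do not exclude the second alternative. A numerical shortfall for $(1,1,2,3)$, with $3584$ vacua found in place of $5616$, is reported in \cite{CM2}. Our bound is too weak to decide that case.

\subsection{Relation to earlier work}
Comparing the numbers of even and odd fields is a standard way to produce supersymmetric vacua in the presence of a discrete R-symmetry; see \cite{DS}. Our elimination of fields that occur linearly is the elementary, transverse case of the passage from $f_0+\sum t_if_i$ to the restriction of $f_0$ to $\{f_i=0\}$. Its cohomological form is the deformed dimensional reduction theorem of \cite{DP}. For charges $(1,1,1,N)$, a reduced potential of the same shape as \eqref{abelian} appears in \cite{NA}. The limiting problem in our construction is Calogero's equilibrium problem \cite{Cal}.

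\subsection{Conventions and notations}\label{conv}
All manifolds and functions are holomorphic, and convergence of functions is locally uniform. For a nondegenerate symmetric form $Q$, we denote the dual form by $Q^{-1}$.

We use two consequences of the implicit function theorem. First, if $f_i\to f$ and $v$ is a nondegenerate critical point of $f$, then for large $i$ the function $f_i$ has a unique critical point near $v$, and it is nondegenerate. It is fixed by any involution that fixes $v$ and changes the sign of $f_i$. Second, if $y(x)$ is a family of nondegenerate critical points of $f(x,\cdot)$, then nondegenerate critical points of $x\mapsto f(x,y(x))$ give nondegenerate critical points of $f$. We refer to this as \emph{eliminating} $y$.

\section{Critical points of odd functions}
\subsection{Background and definitions}
Let $\sigma$ be an involution of a manifold, and let $f$ be \emph{odd}, meaning that $f\circ\sigma=-f$. At a fixed point $v$, decompose the tangent space into eigenspaces $T^+\oplus T^-$ and put
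\[
\ind(v)=\dim T^+-\dim T^-.
\]
The differential $df_v$ vanishes on $T^+$. If $v$ is critical, the Hessian vanishes on $T^+\times T^+$ and on $T^-\times T^-$. Its kernel is then $K^+\oplus K^-$, where $K^\pm\subset T^\pm$ are the two kernels of a single pairing $T^+\times T^-\to\CC$. Hence
\begin{equation}\label{index}
\dim K^+-\dim K^-=\ind(v).
\end{equation}
We call a fixed critical point \emph{unobstructed} if $K^-=0$.

\begin{lemma}\label{persist}
Let $v$ be an unobstructed critical point of $f$. Then the critical scheme of $f$ is smooth of dimension $\ind(v)$ at $v$. Every odd function sufficiently close to $f$ on a neighborhood of $v$ has an unobstructed critical point of the same index.
\end{lemma}
\begin{proof}
Choose coordinates $(u,w)$ centered at $v$ with $\sigma(u,w)=(u,-w)$. The fixed critical points are the zeros of the map $u\mapsto\partial_wf(u,0)$. Such a zero is unobstructed exactly when this map is a submersion there. Having a zero at which it is a submersion is an open condition on a map, and this proves the second assertion. Near $v$, the zeros form a manifold of dimension $\ind(v)$. By \eqref{index}, the Zariski tangent space of the critical scheme at $v$ has the same dimension. So the critical scheme coincides with this manifold near $v$.
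\end{proof}

\begin{lemma}\label{slice}
Let $X'$ be a $\sigma$-stable submanifold of codimension $d$ through a fixed point $v$, with $T^-\subset T_vX'$. If $v$ is a nondegenerate critical point of $f|_{X'}$, then it is an unobstructed critical point of $f$, of index $d$.
\end{lemma}
\begin{proof}
The differential $df_v$ vanishes on $T^+$ and on $T^-$, so $v$ is critical. The space $K^-$ lies in the kernel of the Hessian of $f|_{X'}$, so it is zero. By \eqref{index}, the index of $v$ in $X'$ is zero. Since $\sigma$ acts trivially on the normal space to $X'$, we get $\ind(v)=d$.
\end{proof}

\subsection{The index of a vacuum}
The map $v\mapsto-v$ of $E$ induces an involution $\sigma$ of $X$, for which $W$ is odd. The next formula explains the dimensions in Theorem \ref{main}.

\begin{proposition}\label{formula}
Let $v\in E$ be simple. Suppose that $g\cdot v=-v$ for a tuple $g$ of involutions $g_k\in\Gl(V_k)$, and put $\tau_k=\Tr g_k$. Then
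\[
\ind(v)=7-4\sum_k\tau_k^2-\sum_{k\ne l}\tau_k\tau_l.
\]
\end{proposition}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$. The index is the trace of $-g$ on $E/\mathfrak g\cdot v$. The trace of $-g$ on $E$ is $6-3\sum\tau_k^2-\sum_{k\neq l}\tau_k\tau_l$, where the $6$ comes from the trace conditions. For $\xi\in\mathfrak g$ we have $-g\cdot(\xi\cdot v)=(g\xi g^{-1})\cdot v$, so the trace on $\mathfrak g\cdot v$ is $\sum\tau_k^2-1$.
\end{proof}

Up to permutation and overall sign, the index is positive only for $\tau=(1,-1,0,0)$, $(1,0,0,0)$ and $(0,0,0,0)$. Its values in these cases are $1$, $3$ and $7$.

\subsection{Removing linear variables}
\begin{lemma}\label{reduce}
Let $f_0,\dots,f_r$ be functions on a manifold, and suppose that $df_1,\dots,df_r$ are independent along $Z=\{f_1=\dots=f_r=0\}$. Forgetting $t\in\CC^r$ identifies the critical points of $f=f_0+\sum t_if_i$ with those of $f_0|_Z$. It also identifies the kernels of the Hessians.
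\end{lemma}
\begin{proof}
All critical points of $f$ lie over $Z$. Locally, complete $f_1,\dots,f_r$ to a coordinate system, and write $f_0=f_0|_Z+\sum h_if_i$. Then $f=f_0|_Z+\sum(t_i+h_i)f_i$. Now take the $t_i+h_i$ as new coordinates in place of the $t_i$.
\end{proof}

\section{The reduced potential}
\subsection{Separated representations}\label{chartSec}
Let $E_0$ be the summand of $E$ formed by the fields that involve only $V_1$ and $V_2$, and put $G_0=(\Gl(V_1)\times\Gl(V_2))/\CC^*$. The restriction of $W$ to $E_0$ is
\[
W_0=\Tr\Phi^1_3\big(Z_{12}Z_{21}+c_{12}N_2-[\Phi^1_1,\Phi^1_2]\big)-\Tr\Phi^2_3\big(Z_{21}Z_{12}+c_{12}N_1-[\Phi^2_1,\Phi^2_2]\big).
\]
Let $B\subset E_0$ be a \emph{slice}, that is, a submanifold of simple representations whose tangent spaces are complementary to the $G_0$-orbits. For $b\in B$, define endomorphisms of $F=V_1\oplus V_2$ by
\[
M_3(b)=\begin{pmatrix}-\Phi^1_2&Z_{12}\\Z_{21}&\Phi^2_1\end{pmatrix},\qquad
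M_4(b)=\begin{pmatrix}\Phi^1_1&Z_{12}\\Z_{21}&\Phi^2_2\end{pmatrix}.
\]

Let $Y$ be the manifold of tuples $y=(\alpha,\beta,I,J)$, with $\alpha,\beta\in\CC$ and with $I\in F^*$ and $J\in F$ nonzero, modulo $(I,J)\sim(tI,t^{-1}J)$. For $a=1,2$, write $I_a,J_a$ for the components on $V_a$, and put $\langle y,y'\rangle_a=I_aJ'_a$. For $r=3,4$, put $\gamma_{ra}=-c_{ar}N_a$. The following functions are well defined:
\begin{align*}
w_r(b;y)&=IM_r(b)J+\alpha(\gamma_{r1}-I_1J_1)+\beta(\gamma_{r2}-I_2J_2),\\
H(y,y')&=\langle y',y\rangle_1\langle y,y'\rangle_2-\langle y,y'\rangle_1\langle y',y\rangle_2,\\
L(y,y')&=\big(\langle y,y'\rangle_2-\langle y,y'\rangle_1\big)\big(\langle y',y\rangle_1+\langle y',y\rangle_2\big).
\end{align*}

Let $P_r$ index the basis of $V_r$, and put $P=P_3\sqcup P_4$. Let $\Conf\subset\CC^P$ be the set of tuples $x$ with distinct entries and with $\sum_{k\in P_3}x_k=0$. Define an antisymmetric array of functions on $Y^P$ by
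\[
H_{jk}=\begin{cases}H(y_j,y_k)&\text{if $j,k\in P_3$ or $j,k\in P_4$},\\ L(y_j,y_k)&\text{if $j\in P_4$ and $k\in P_3$}.\end{cases}
\]
The \emph{reduced potential} is the function
\begin{equation}\label{Wred}
\Wred=W_0(b)+\sum_{r=3,4}\sum_{j\in P_r}w_r(b;y_j)+\sum_{j<k}\frac{H_{jk}}{x_j-x_k}-c_{34}\sum_{j\in P_4,\,k\in P_3}(x_j-x_k)
\end{equation}
on $B\times Y^P\times\Conf$. It does not depend on the order chosen on $P$.

To compare it with $W$, put
\[
(A_3,A'_3)=(-\Phi^3_2,\Phi^3_1),\qquad (A_4,A'_4)=(\Phi^4_1,\Phi^4_2).
\]
For $j\in P_r$, let $\alpha_j$ and $\beta_j$ be the $j$th diagonal entries of $A_r$ and $A'_r$. Let $I_j\in F^*$ consist of the $j$th rows of $Z_{r1}$ and $Z_{r2}$, and let $J_j\in F$ consist of the $j$th columns of $Z_{1r}$ and $Z_{2r}$. Consider the points of $E$ such that the $E_0$-component lies in $B$, the matrices $\Phi^3_3,\Phi^4_3$ are diagonal with entries $x\in\Conf$, and all $I_j,J_j$ are nonzero. Let $\widehat X$ be the quotient of this set by the diagonal torus of $\Gl(V_3)\times\Gl(V_4)$, which acts freely.

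\begin{proposition}\label{chart}
There is a natural local isomorphism $\widehat X\to X$. The projection $\widehat X\to B\times Y^P\times\Conf$ identifies the critical points of $W$ with those of $\Wred$, and identifies the kernels of the Hessians.
\end{proposition}
\begin{proof}
Consider a subrepresentation of a point of $\widehat X$. It meets $F$ in $0$ or $F$, because $b$ is simple. It meets $V_3$ and $V_4$ in coordinate subspaces, because the $x_j$ are distinct. Since all $I_j,J_j$ are nonzero, it is zero or everything. So $\widehat X$ maps to $X$. This map is a local isomorphism, because $B$ is a slice and a matrix with distinct eigenvalues can locally be diagonalized holomorphically.

For $r=3,4$, the terms of \eqref{pot} containing $A_r$ or $A'_r$ are
\[
-\Tr A_r[A'_r,\Phi^r_3]+\Tr A_r(\gamma_{r1}-Z_{r1}Z_{1r})+\Tr A'_r(\gamma_{r2}-Z_{r2}Z_{2r}).
\]
The projection forgets the off-diagonal entries of $A_r,A'_r$ and the entries of $Z_{34},Z_{43}$. These come in pairs $(t,t')$. For $j\neq k$ in $P_r$, the pair $t=(A_r)_{kj}$, $t'=(A'_r)_{jk}$ occurs in $W$ through
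\[
tt'(x_j-x_k)-t\langle y_j,y_k\rangle_1-t'\langle y_k,y_j\rangle_2 .
\]
For $j\in P_4$ and $k\in P_3$, the pair $t=(Z_{34})_{kj}$, $t'=(Z_{43})_{jk}$ occurs through
\[
tt'(x_k-x_j)+t\big(\langle y_j,y_k\rangle_2-\langle y_j,y_k\rangle_1\big)+t'\big(\langle y_k,y_j\rangle_1+\langle y_k,y_j\rangle_2\big).
\]
Apply Lemma \ref{reduce} to all the variables $t$. The coefficient of each $t$ vanishes for exactly one value of the corresponding $t'$. Substituting these values gives the terms $H_{jk}/(x_j-x_k)$. The remaining terms of \eqref{pot} are the other terms of \eqref{Wred}.
\end{proof}

\subsection{Two abelian stacks}\label{abelianSec}
Suppose that $N_1=N_2=1$ and that all couplings are nonzero. Multiplying the fields by $\lambda$ and the couplings by $\lambda^2$ multiplies $W$ by $\lambda^3$, so we may assume $c_{12}=-1$. Take $B=\{Z_{12}=1,\ Z_{21}\ne0\}$, and write $\gamma_{ja}=\gamma_{ra}$ for $j\in P_r$. The variables $\Phi^2_3,\alpha_j,\beta_j$ occur linearly, and they impose
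\[
Z_{21}=1,\qquad I_j=(1,s_j),\qquad J_j=(\gamma_{j1},\gamma_{j2}/s_j)\qquad(s_j\in\CC^*).
\]
On this locus,
\begin{equation}\label{HL}
H(y_j,y_k)=\gamma_{j1}\gamma_{k2}\frac{s_j}{s_k}-\gamma_{k1}\gamma_{j2}\frac{s_k}{s_j}.
\end{equation}
For $j\in P_4$ and $k\in P_3$ we have $L(y_j,y_k)=H(y_j,y_k)+\kappa_0$, where $\kappa_0=\gamma_{32}\gamma_{42}-\gamma_{31}\gamma_{41}$. So Lemma \ref{reduce} turns $\Wred$ into the function
\begin{equation}\label{abelian}
\sum_j\Big(\gamma_{j1}s_j+\frac{\gamma_{j2}}{s_j}\Big)+\sum_{j\ne k}\frac{\gamma_{j1}\gamma_{k2}\,s_j}{s_k(x_j-x_k)}+\Psi(x)
\end{equation}
on $(\CC^*)^P\times\Conf$, where
\[
\Psi(x)=\sum_{j\in P_4,\,k\in P_3}\Big(\frac{\kappa_0}{x_j-x_k}-c_{34}(x_j-x_k)\Big).
\]
Every separated vacuum lies in the image of $\widehat X$. Indeed, after diagonalizing, its equations give $Z_{12}Z_{21}=1$ and $\langle y_j,y_j\rangle_a=\gamma_{ja}\neq0$. Each separated vacuum therefore corresponds to exactly $N_3!\,N_4!$ critical points of \eqref{abelian}, one for each ordering of the eigenvalues.

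For example, let $\bN=(1,1,2,2)$. Take the pairs $(s_j,x_j)$ to be $\pm(s,x)$ on $P_4$ and $\pm(s',x')$ on $P_3$. Put
\[
h_\pm=\gamma_{41}\gamma_{32}\,\frac{s}{s'}\pm\gamma_{31}\gamma_{42}\,\frac{s'}{s}.
\]
The critical point equations of \eqref{abelian} then reduce to three equations in four unknowns:
\begin{gather*}
\gamma_{41}s-\frac{\gamma_{42}}{s}-\frac{\gamma_{41}\gamma_{42}}{x}+\frac{2x'h_+}{x^2-x'^2}=0,\qquad
\gamma_{31}s'-\frac{\gamma_{32}}{s'}-\frac{\gamma_{31}\gamma_{32}}{x'}-\frac{2xh_+}{x^2-x'^2}=0,\\
\frac{\kappa_0+h_-}{(x-x')^2}+\frac{\kappa_0-h_-}{(x+x')^2}+2c_{34}=0.
\end{gather*}
The curve of Theorem \ref{small} comes from the solutions of this system.

\section{Construction of the families}\label{mainSec}
Throughout this section $N_1,N_2\in\{1,2\}$, $N_3=2m$, $N_4=2n$ and $c_{12}=-1$. We will find one value of the couplings at which Lemma \ref{slice} applies. The construction involves a large parameter $R$, a small parameter $\epsilon$ and a large parameter $\rho$, chosen in that order.

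\subsection{The first two stacks}
Give $V_1$ the basis $e$ or $(e,e')$, and give $V_2$ the basis $f$ or $(f,f')$. Let $g$ be the involution of $F$ which fixes $e,f'$ and negates $e',f$. Put
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Theta=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\text{so that}\quad[S,\Theta]=\diag(2,-2).
\]
For $R>0$, define $b_R\in E_0$ as follows. Let $Z_{12}f=e$ and $Z_{21}e=N_1N_2f$, and let these maps vanish on $f'$ and $e'$. Let $\Phi^1_3=\Phi^2_3=0$. For $k=1,2$, let $\Phi^k_1=\Phi^k_2=0$ if $N_k=1$, and let
\[
\Phi^k_1=RS,\qquad\Phi^k_2=RS+\frac{N_{3-k}}{2R}\,\Theta
\]
if $N_k=2$.

Both brackets in $W_0$ vanish at $b_R$, and so do $\Phi^1_3$ and $\Phi^2_3$. Hence $b_R$ is a critical point of $W_0$. It is fixed by the involution $\sigma(b)=-g\cdot b$. It is also simple: the maps $Z_{12}Z_{21}$ and $Z_{21}Z_{12}$ are nonzero multiples of the projections onto $e$ and $f$, and such a projection together with $S$ generates the algebra of $2\times2$ matrices. Choose a $\sigma$-stable slice $B$ through $b_R$.

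\begin{lemma}\label{base}
There is a $\sigma$-stable submanifold $B'\subset B$ through $b_R$, of codimension $2N_1N_2-2$, such that $T^-_{b_R}B\subset T_{b_R}B'$ and $b_R$ is a nondegenerate critical point of $W_0|_{B'}$.
\end{lemma}
\begin{proof}
The function $W_0$ is linear in $(\Phi^1_3,\Phi^2_3)$, and this pair ranges over a space of dimension $\dim G_0=N_1^2+N_2^2-1$. We claim that its coefficients have independent differentials at $b_R$. A linear relation between them is a pair $(\Phi^1_3,\Phi^2_3)$ for which the derivatives of $W_0$ in all the other fields vanish. Such a pair is an endomorphism of the simple representation $b_R$. It is therefore scalar, and it is zero because $\Tr\Phi^1_3=0$.

By Lemma \ref{reduce}, the Hessian of $W_0$ at $b_R$ has rank $2\dim G_0$. The directions along the orbit lie in its kernel. So the kernel $K$ of the Hessian of $W_0|_B$ has dimension
\[
\dim E_0-3\dim G_0=(3N_1^2+3N_2^2+2N_1N_2-5)-3(N_1^2+N_2^2-1)=2N_1N_2-2.
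\]
The computation of Proposition \ref{formula}, now with five trace conditions, shows that the index of $b_R$ in $B$ is
\[
6-4\tau_1^2-4\tau_2^2-2\tau_1\tau_2,\qquad\text{where }\tau_1=2-N_1,\ \tau_2=N_2-2.
\]
This equals $2N_1N_2-2$ in each of the four cases. By \eqref{index}, $K\subset T^+_{b_R}B$. Take $B'$ to be $\sigma$-stable and tangent to a $\sigma$-stable complement of $K$.
\end{proof}

\subsection{A single eigenvalue}
From now on, $w_3$ and $w_4$ denote the functions of \S\ref{chartSec} formed with the values
\begin{equation}\label{gammas}
(\gamma_{31},\gamma_{32})=(1,4),\qquad(\gamma_{41},\gamma_{42})=(1,1).
\end{equation}
Let $z$ be a nondegenerate critical point of $w_r(b;\cdot)$. We write $Q_z$ for the Hessian there and $\ell_z$ for the differential of $H(\cdot,z)$ at $z$, and we put
\[
\theta(z)=Q_z^{-1}(\ell_z,\ell_z).
\]

\begin{lemma}\label{one}
For large $R$ there are nondegenerate critical points $z_r$ of $w_r(b_R;\cdot)$, for $r=3,4$, such that $\theta(z_3)$, $\theta(z_4)$ and $L(z_4,z_3)$ are all nonzero.
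\end{lemma}
\begin{proof}
First let $N_1=N_2=1$. As in \S\ref{abelianSec}, the function $w_r$ reduces to $\gamma_{r1}s+\gamma_{r2}/s$. This has a nondegenerate critical point at $s=s_r$, where $s_3=2$ and $s_4=1$. By \eqref{HL} we have $H(z_4,z_3)=0$, so $L(z_4,z_3)=\kappa_0=3$.

The number $-\theta(z_r)$ is the second derivative, at $\eta=0$, of the critical value of $w_r+\eta H(\cdot,z_r)$. The function $H$ does not involve $\alpha$ or $\beta$. By Lemma \ref{reduce}, we may therefore compute this critical value from
\[
\gamma_{r1}s+\frac{\gamma_{r2}}{s}+\eta\,\gamma_{r1}\gamma_{r2}\Big(\frac{s}{s_r}-\frac{s_r}{s}\Big).
\]
The result is $\theta(z_r)=2\gamma_{r1}^2\gamma_{r2}s_r\ne0$.

In general, write $V_k=V_k^+\oplus V_k^-$. Here $V_k^\pm$ are the eigenspaces of $S$ if $N_k=2$, and $V_k^+=V_k$ if $N_k=1$. The components of $Z_{12}$ and $Z_{21}$ between the lines $V_1^+$ and $V_2^+$ have product $1$, so in suitable bases both equal $1$.

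If $N_k=2$, the $k$th diagonal block of $M_r(b_R)$ is $\pm RS+O(R^{-1})$. For each such $k$, translate the corresponding variable $\alpha$ or $\beta$ by $\pm R$. Also write the components of $I$ and $J$ on $V_k^-$ as $R^{-1/2}I_k^-$ and $R^{-1/2}J_k^-$. In the new variables, and up to an additive constant, $w_r(b_R;\cdot)$ converges as $R\to\infty$. The limit is the function of the case $N_1=N_2=1$, formed on $V_1^+\oplus V_2^+$, plus the nondegenerate terms $\mp2I_k^-J_k^-$. Similarly, $H$ and $L$ converge to the corresponding functions formed on $V_1^+\oplus V_2^+$. The conditions in the lemma are open, so they hold for large $R$.
\end{proof}

\subsection{Four clusters}
Fix $R$ as in Lemma \ref{one}. Split each $P_r$ into halves $C_r$ and $\overline C_r$, exchanged by an involution $j\mapsto\bar\jmath$. We call these four sets \emph{clusters}. For $y=(\alpha,\beta,I,J)$, put $\bar y=(-\alpha,-\beta,Ig,gJ)$. Then
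\begin{equation}\label{parity}
w_r(\sigma b;\bar y)=-w_r(b;y),\qquad H(\bar y,\bar y')=H(y,y'),\qquad L(\bar y,\bar y')=L(y,y').
\end{equation}
Extend $g$ to $V_3\oplus V_4$ by the permutation $j\mapsto\bar\jmath$. The map $v\mapsto-g\cdot v$ is an involution of $\widehat X$ which lifts $\sigma$. It covers the involution
\[
\sigma\big(b,(y_j),(x_j)\big)=\big(\sigma b,(\bar y_{\bar\jmath}),(-x_{\bar\jmath})\big)
\]
of $B\times Y^P\times\Conf$.

Choose $c_{13},c_{23},c_{14},c_{24}$ so that the $\gamma_{ra}$ are $\epsilon$ times the values \eqref{gammas}, and replace each $J_j$ by $\epsilon J_j$. Writing $\eta_{jk}=(x_j-x_k)^{-1}$, we obtain
\begin{equation}\label{scaled}
\Wred=U+\epsilon^2\sum_{j<k}\eta_{jk}H_{jk}-c_{34}\sum_{j\in P_4,\,k\in P_3}(x_j-x_k),
\end{equation}
where
\[
U=W_0(b)+\epsilon\sum_{r=3,4}\sum_{j\in P_r}w_r(b;y_j).
\]

\begin{lemma}\label{omega}
For small $\epsilon\ne0$, the function $U$ has a $\sigma$-fixed nondegenerate critical point $\omega=(b,(y_j))$ on $B'\times Y^P$ with the following properties. We have $y_j=z_r$ on $C_r$ and $y_j=\bar z_r$ on $\overline C_r$, where $z_r$ is a nondegenerate critical point of $w_r(b;\cdot)$. The numbers $\theta(z_3)$, $\theta(z_4)$ and $L(z_4,z_3)$ are nonzero.
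\end{lemma}
\begin{proof}
Extend the points of Lemma \ref{one} to families $z_r(b)$ of nondegenerate critical points, for $b$ near $b_R$. By \eqref{parity}, $\overline{z_r(\sigma b)}$ is also a nondegenerate critical point of $w_r(b;\cdot)$. Eliminate $y_j$ using the first family for $j\in C_r$ and the second for $j\in\overline C_r$. What remains is $W_0+\epsilon h$ on $B'$, where $h$ is odd and independent of $\epsilon$. By Lemma \ref{base} and \S\ref{conv}, this function has a fixed nondegenerate critical point, which tends to $b_R$ as $\epsilon\to0$.
\end{proof}

Fix such an $\epsilon$, and define nonzero constants
\[
\kappa=\epsilon^2L(z_4,z_3),\qquad\mu_r=-\epsilon^3\theta(z_r).
\]
When all the $\eta_{jk}$ are small, $U+\epsilon^2\sum\eta_{jk}H_{jk}$ has a unique critical point near $\omega$ on $B'\times Y^P$, and it is nondegenerate. Since $U$ is odd, $U(\omega)=0$. The critical value is therefore
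\begin{equation}\label{value}
\epsilon^2\sum_{j<k}\eta_{jk}H_{jk}(\omega)-\frac{\epsilon^4}{2}Q^{-1}(\Lambda,\Lambda)+O(|\eta|^3),\qquad\Lambda=\sum_{j<k}\eta_{jk}\,dH_{jk}(\omega),
\end{equation}
where $Q$ is the Hessian of $U$ at $\omega$.

We now place the clusters far apart. Put $c_{34}=-\kappa\rho^{-8}/2$, and define coordinates $u,u'\in\CC^{C_3\sqcup C_4}$ by
\begin{align*}
x_k&=\rho^7+\rho^3u_k,& x_{\bar k}&=-\rho^7-\rho^3u'_k&&(k\in C_3),\\
x_j&=\rho^7+\rho^4+\rho^3u_j,& x_{\bar\jmath}&=-\rho^7-\rho^4-\rho^3u'_j&&(j\in C_4).
\end{align*}
The involution $\sigma$ exchanges $u$ and $u'$. Let $\Conf'\subset\Conf$ be the hypersurface
\[
\sum_{k\in C_3}u_k=\sum_{k\in C_3}u'_k=0.
\]
It is a level set of the $\sigma$-invariant function $\sum_{k\in C_3}(x_k-x_{\bar k})$. Hence its tangent space at a fixed point contains $T^-\Conf$.

Let $\Omega$ be the set of $u$ with $\sum_{C_3}u_k=0$ and with distinct entries in each of $C_3$ and $C_4$. On compact subsets of $\Omega\times\Omega$, all the $\eta_{jk}$ tend to zero as $\rho\to\infty$. So we may eliminate the variables of $B'\times Y^P$ from \eqref{scaled}. This leaves an odd function $f_\rho(u,u')$.

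\begin{proposition}\label{limit}
As $\rho\to\infty$, the function $\rho^6f_\rho(u,u')$ converges to $\phi(u)-\phi(u')$, where
\[
\phi(u)=\kappa\sum_{j\in C_4,\,k\in C_3}(u_j-u_k)^2+\sum_{r=3,4}\mu_r\sum_{\substack{j,k\in C_r\\ j<k}}\frac1{(u_j-u_k)^2}.
\]
\end{proposition}
\begin{proof}
The function $f_\rho$ is the sum of \eqref{value} and the last term of \eqref{scaled}. The quantity $\eta_{jk}$ is $O(\rho^{-3})$ within a cluster. It is $O(\rho^{-4})$ between $C_4$ and $C_3$, and between $\overline C_4$ and $\overline C_3$. For all other pairs it is $O(\rho^{-7})$. We compute modulo $O(\rho^{-7})$, so the error term in \eqref{value} can be ignored.

We begin with the first sum in \eqref{value} and the last term of \eqref{scaled}. Pairs within a cluster contribute nothing to the former, because $H(z,z)=0$. For the latter, note that
\[
\sum_{P_4\times P_3}(x_j-x_k)=2\sum_{C_4\times C_3}(x_j-x_k)+2\sum_{\overline C_4\times\overline C_3}(x_j-x_k).
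\]
A pair $(j,k)\in C_4\times C_3$ therefore contributes
\[
\frac{\kappa}{x_j-x_k}+\kappa\rho^{-8}(x_j-x_k)=2\kappa\rho^{-4}+\kappa\rho^{-6}(u_j-u_k)^2+O(\rho^{-7}).
\]
By \eqref{parity}, the pair $(\bar\jmath,\bar k)$ contributes the negative of the same expression in $u'$. The constant terms cancel.

In the quadratic term of \eqref{value}, only pairs within a cluster matter. Since $H$ is antisymmetric, the part of $\Lambda$ coming from pairs in $C_r$ is
\[
\Lambda_r=\sum_{j\in C_r}h_j\,\ell_{z_r}^{(j)},\qquad h_j=\sum_{k\in C_r,\ k\ne j}\eta_{jk},
\]
where the superscript indicates the $j$th factor of $Y^P$. Let $\xi$ be the tangent vector with component $h_jQ_{z_r}^{-1}\ell_{z_r}$ in the $j$th factor for $j\in C_r$, and with all other components zero. The $B'$-component of the covector $Q\xi$ is proportional to $\sum_jh_j$, which is zero. Hence $Q\xi=\epsilon\Lambda_r$. It follows that $\Lambda_r$ is $Q^{-1}$-orthogonal to the parts of $\Lambda$ coming from the other clusters, and that
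\[
Q^{-1}(\Lambda_r,\Lambda_r)=\epsilon^{-1}\theta(z_r)\sum_{j\in C_r}h_j^2=2\epsilon^{-1}\theta(z_r)\sum_{\substack{j,k\in C_r\\ j<k}}\eta_{jk}^2.
\]
The last step uses the identity $\eta_{jk}\eta_{jl}+\eta_{kj}\eta_{kl}+\eta_{lj}\eta_{lk}=0$ for distinct $j,k,l$. So $C_r$ contributes $\rho^{-6}\mu_r\sum_{j<k}(u_j-u_k)^{-2}$. By \eqref{parity} we have $\theta(\bar z_r)=-\theta(z_r)$, so $\overline C_r$ contributes the negative of the same expression in $u'$.
\end{proof}

\begin{lemma}\label{calogero}
The function $\phi$ has a nondegenerate critical point on $\Omega$.
\end{lemma}
\begin{proof}
On $\Omega$, the first sum in $\phi$ equals $m\sum_{C_4}u_j^2+n\sum_{C_3}u_k^2$. So $\phi$ is a sum of two functions of separate variables. After a complex rescaling of its variables, each is a nonzero multiple of
\[
\sum_jv_j^2+\sum_{j<k}(v_j-v_k)^{-2}.
\]
In the case of $C_3$ this function is restricted to the hyperplane $\sum v_j=0$.

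On the real chamber $v_1<v_2<\cdots$, the displayed function is proper and bounded below, and its Hessian is positive definite. The same holds on the intersection of the chamber with the hyperplane. In either case the minimum is a nondegenerate critical point of the holomorphic function.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorems \ref{small} and \ref{main}]
Let $u$ be the point given by Lemma \ref{calogero}. Then $(u,u)$ is a fixed nondegenerate critical point of the limit in Proposition \ref{limit}. For large $\rho$, the function $f_\rho$ therefore has a fixed nondegenerate critical point. Restoring the eliminated variables gives a nondegenerate critical point of the restriction of $\Wred$ to
\[
B'\times Y^P\times\Conf'\subset B\times Y^P\times\Conf.
\]
By uniqueness of the eliminated variables, this point is $\sigma$-fixed.

The submanifold has codimension $(2N_1N_2-2)+1$, and its tangent space at our point contains $T^-$. For the factor $B'$, this holds because the action of $\sigma$ on the normal spaces is locally constant along the fixed locus. By Lemma \ref{slice} and Proposition \ref{chart}, $W$ has an unobstructed critical point of index $2N_1N_2-1$ on $X$, for the couplings chosen above.

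Let $\Gamma\subset\CC^6$ be the set of couplings for which such a point exists. It is the image of a constructible subset of $X\times\CC^6$, so it is constructible. Since $W$ is odd for every $c$, Lemma \ref{persist} shows that $\Gamma$ is open in the analytic topology. Being nonempty, $\Gamma$ contains a nonempty Zariski open set. For $c\in\Gamma$, Lemma \ref{persist} shows that $\Vac(\bN,c)$ is smooth of dimension $2N_1N_2-1$ at some point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Let $c\in\Gamma$, and choose an unobstructed critical point of $W(\cdot,c)$ of index $2N_1N_2-1$. On a neighborhood of this point,
\[
\lambda^{-3}(W+W')(\lambda v,\lambda^2c')=W(v,c')+O(\lambda^2),
\]
uniformly for $c'$ near $c$. The left hand side is $G$-invariant and odd in $v$, so Lemma \ref{persist} applies to it.
\end{proof}

\section{Separated vacua for coprime charges}
In this section we prove Theorem \ref{coprime}. We use the notation of \S\ref{abelianSec}, so that $c_{12}=-1$ and $c_{34}\notin\QQ$. Put $d_j=\gamma_{j1}\gamma_{j2}\neq0$. We must bound the number of critical points of \eqref{abelian}.

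\subsection{The equations in terms of rational functions}
To a point $(s,x)$, associate the rational functions
\[
p(z)=1-\sum_j\frac{\gamma_{j1}s_j}{z-x_j},\qquad q(z)=1+\sum_j\frac{\gamma_{j2}/s_j}{z-x_j},\qquad V(z)=1-\sum_j\frac{d_j}{(z-x_j)^2}.
\]
Applying $s_j\partial/\partial s_j$ to \eqref{abelian} gives $-\Res_{x_j}pq\,dz$. So the critical point equations in the variables $s_j$ say exactly that $pq=V$.

Let $\Sigma$ be the reduced variety defined by these equations. Its points over $x\in\Conf$ correspond, through the numerator of $q$, to the monic degree $\nu$ divisors of $V(z)\prod_j(z-x_j)^2$. This polynomial is monic of degree $2\nu$ and does not vanish at any $x_j$. Thus $\Sigma\to\Conf$ is finite, and each fiber has at most $\binom{2\nu}{\nu}$ points. The roots of a polynomial vary continuously, so this map is open. Hence every irreducible component of $\Sigma$ dominates $\Conf$.

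The derivative of the second sum in \eqref{abelian} with respect to $x_j$ is $-\Res_{x_j}p\,dq$. Since \eqref{abelian} is invariant under translation of $x$, the remaining critical point equations are
\begin{equation}\label{force}
F_j:=\Res_{x_j}\Big(V\frac{dq}{q}\Big)-\frac{\partial\Psi}{\partial x_j}=0\qquad(j\in P).
\end{equation}
Moreover $\sum_jF_j=0$ identically on $\Sigma$.

\begin{lemma}\label{finite}
The equations \eqref{force} have finitely many solutions in $\Sigma$.
\end{lemma}
\begin{proof}
Suppose not. Then some difference $x_j-x_k$ takes an infinite constructible set of values on the solutions, so it is unbounded. We can therefore find a sequence of solutions and a nonempty proper subset $P'\subset P$ such that the distances between the $x_j$ with $j\in P'$ stay bounded, while their distances to all the other $x_k$ tend to infinity.

Draw a circle centered at one of the $x_j$ with $j\in P'$. Let its radius $r$ be half the distance from the center to the nearest $x_k$ with $k\notin P'$. Every zero of $V$ lies within a bounded distance of some $x_j$, and the zeros of $q$ are zeros of $V$. So on the circle we have $V=1+O(r^{-2})$ and $q'/q=O(r^{-1})$. By the argument principle,
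\[
\sum_{j\in P'}\Res_{x_j}\Big(V\frac{dq}{q}\Big)\in\mathbb Z+O(r^{-2}).
\]
On the other hand,
\[
\sum_{j\in P'}\frac{\partial\Psi}{\partial x_j}=-c_{34}\big(N_3|P'\cap P_4|-N_4|P'\cap P_3|\big)+O(r^{-2}).
\]
Let $r\to\infty$. Since $c_{34}\notin\QQ$, equations \eqref{force} force $N_3|P'\cap P_4|=N_4|P'\cap P_3|$. As $N_3$ and $N_4$ are coprime, this is impossible for a nonempty proper subset $P'$.
\end{proof}

\begin{lemma}\label{growth}
There is a constant $C$ such that $|F_j|\le C(1+|\eta|)^2$ on $\Sigma$, where $|\eta|=\max_{k\ne l}|x_k-x_l|^{-1}$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_\nu$ be the zeros of $q$. Expanding at $x_j$ gives
\[
\Res_{x_j}\Big(V\frac{dq}{q}\Big)=-1+\sum_{k\ne j}\frac{d_k-d_j}{(x_j-x_k)^2}+\sum_i\frac{d_j}{(x_j-e_i)^2}.
\]
So it suffices to bound $|x_j-e|^{-2}$ for a zero $e$ of $V$. Suppose that $|x_j-e|^{-1}>2|\eta|$. Then $|x_k-e|^{-1}\le2|\eta|$ for all $k\ne j$, and the equation $V(e)=0$ gives
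\[
|d_j|\,|x_j-e|^{-2}\le1+4|\eta|^2\sum_k|d_k|.\qedhere
\]
\end{proof}

\subsection{The degree bound}
We use B\'ezout's inequality in the following form \cite[Sec.12.2]{Ful}. On an irreducible projective variety of dimension $d$, any $d$ sections of a globally generated line bundle $\mathcal L$ have at most $(\mathcal L^d)$ isolated common zeros.

\begin{proof}[Proof of Theorem \ref{coprime}]
Identify $P$ with $\{1,\dots,\nu\}$. Embed $\Conf$ in projective space by $x\mapsto[1:(\eta_{jk})_{j>k}]$, and let $\overline{\Conf}$ be its closure, which has dimension $\nu-1$. Its degree is at most $(\nu-1)!$. This is a special case of \cite{PS}, and we recall the argument. For distinct $k,l<j$ we have
\[
\eta_{jk}\eta_{jl}=\eta_{kl}(\eta_{jk}-\eta_{jl}).
\]
By these relations, the polynomials of degree at most $t$ in the $\eta_{jk}$ are spanned by monomials involving, for each $j$, at most one $\eta_{jk}$ with $k<j$. There are at most $(\nu-1)!\binom{t+\nu-1}{\nu-1}$ such monomials, and this bounds the degree.

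Let $Z$ be the normalization of $\overline{\Conf}$ in the function field of a component of $\Sigma$. Over $\Conf$, it is the normalization of that component. Let $z_0$ be the first homogeneous coordinate. By Lemma \ref{growth}, the rational section $z_0^2F_j$ of the pullback of $\mathcal O(2)$ to $Z$ is locally bounded. Since $Z$ is normal, this section is regular.

By Lemma \ref{finite}, the points of $Z$ lying over solutions of \eqref{force} are isolated common zeros of $z_0^2F_1,\dots,z_0^2F_{\nu-1}$. The degrees of the components of $\Sigma$ over $\Conf$ add up to at most $\binom{2\nu}{\nu}$. So \eqref{force} has at most
\[
2^{\nu-1}(\nu-1)!\binom{2\nu}{\nu}
\]
solutions. Each separated vacuum accounts for $N_3!\,N_4!$ of them, which gives the stated bound. It is less than $16^\nu$ because $\binom{2\nu}{\nu}\le4^\nu$ and $(\nu-1)!/(N_3!\,N_4!)\le2^\nu$.
\end{proof}

\end{document}
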